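# Exact Aharonov-Bohm Oscillations in a Pinned One-Dimensional Wigner Crystal Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the exact zero-temperature persistent current of a Wigner crystal (Luttinger liquid) ring with one barrier, for any barrier height and flux. The current follows from a single nonlinear integral equation whose iteration always converges. The result is nonperturbative for every value $\alpha<1/2$ of the quantum fluctuation parameter, and it holds to all orders in the barrier for $1/2\le\alpha\le1$. For a stiff crystal, $\alpha\to0$, we also find the exact tunneling exponent at arbitrary temperature and pinning. It grows strictly with temperature, so the sharp peak of the current predicted by Krive, Shekhter, Girvin and Jonson does not occur. For a rigid crystal we show that the full current, including its prefactor, decreases with temperature.

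## I. Introduction

A phase-coherent ring threaded by a flux $\Phi$ carries an equilibrium current of period $\Phi_0=hc/e$, which has been observed in ballistic semiconductor loops [1]. In a clean one-channel ring of length $L$ its zero-temperature amplitude is $I_0=ev_F/L$, whatever the interaction [2]. A barrier makes the interaction visible, because repulsion strongly suppresses tunneling in one dimension [3].

Krive, Shekhter, Girvin and Jonson [4] studied this effect for an elastic chain of electrons with mass $m$, spacing $a$ and sound velocity $s$, pinned by a potential $V_p$. They assumed $\alpha=\pi\hbar/msa\ll1$ and used trial instantons to treat strong and weak pinning separately. At strong pinning they found a current proportional to $(T_s/\alpha V_p)^{1/\alpha}e^{-C_3/\alpha}$, where $T_s=\hbar s/L$ and $C_3$ was left undetermined. They also predicted an exponentially sharp maximum near $T=0.5\,T_s$. Thermal maxima were reported in related work as well [5].

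For free electrons, Gogolin and Prokof'ev [6] expressed the current through the transmission amplitude. With interactions, the limiting power laws are known [3,6] and the crossover between them has been studied numerically [7].

The model is the integrable boundary sine-Gordon theory [8], whose thermodynamics for an infinite wire is known exactly [8,9]. A finite system is harder. Caux, Saleur and Siano [10] treated two boundaries at special couplings. The integral equation of Ahn and Nepomechie [11] needs a constraint on the boundary parameters that excludes the phase dependence in the massless limit. Rylands and Andrei [12] derived Bethe equations for a fermionic ring and used them for the impurity thermodynamics. We know of no exact current-flux relation at generic $\alpha$.

We derive that relation here. It is given by Eqs. (14)–(16) and holds for all $\alpha<1/2$ and all barrier heights. For $1/2\le\alpha\le1$ we establish it only order by order in the barrier, with a point-splitting regularization. At $\alpha=1$ it reproduces the formula of Ref. [6].

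The derivation rests on one observation: each order of perturbation theory is a product of two Baxter operators of the hyperbolic Calogero-Sutherland model. This is a finite-length counterpart of the Jack polynomial method of Ref. [9]. The resulting series is summed by a cluster expansion developed for gauge theory [13,14].

We then turn to finite temperature, where our results concern a stiff crystal. We find the exact instanton for every $V_p$ and $T$ and prove that it determines the exponent of the current, Eqs. (18) and (22). This fixes $C_3=1+\ln2$ and corrects the weak-pinning exponent. It also shows that the predicted peak comes from a cusp in the trial trajectory. Finally, we exclude the weaker maximum that Ref. [4] predicted for a crystal tunneling as a whole.

## II. The Pinned Wigner Crystal Ring as a Coulomb Gas

The model of Ref. [4] is

$$
\mathcal L=\frac{\hbar}{8\pi\alpha s}\left(\dot\varphi^2-s^2\varphi'^2\right)-V_p\,\delta(x)(1-\cos\varphi)-\frac{\hbar\theta}{L}\dot\varphi .\tag{1}
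$$

Here $\varphi$ is the displacement times $2\pi/a$, and $\theta=\Phi/\Phi_0+(N_e-1)/2$ includes the parity of the electron number $N_e$. By periodicity we take $|\theta|<1/2$.

We measure energies in units of $2\pi T_s$ and lengths in units of $L/2\pi$. Then $\beta=2\pi T_s/T$, and the current is $I=-(es/L)\,\partial_\theta F$, where $F$ is the free energy. In this notation $I_0=\alpha es/L$.

Only phonons that are even in $x$ feel the barrier. If $M\sim L/a$ of them are coupled to it, then up to a constant

$$
H=H_0-\lambda(V_++V_-),\qquad H_0=\alpha(p+\theta)^2+\sum_{l\ge1}l\,b_l^\dagger b_l ,\tag{2}
$$

$$
V_\pm=\,:\!e^{\pm i\varphi}\!:\,,\qquad \varphi=\varphi_0+\sum_{l\le M}\sqrt{\frac{2\alpha}{l}}\,(b_l+b_l^\dagger),\qquad \lambda=\frac{V_p}{4\pi T_s}\,e^{-\alpha\sum_{l\le M}1/l}.
$$

The integer $p$ is conjugate to $\varphi_0$. The continuum theory is the limit $M\to\infty$ at fixed $\lambda$. The parameter $\lambda\propto V_pL^{1-\alpha}$ spans the whole crossover from weak to strong pinning.

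*The limit exists for $\alpha<1/2$.* Let $P_j$ project on $2^j\le1+H_0<2^{j+1}$. In $P_iV_\pm P_j$, all modes with $l\ge2^{\max(i,j)+1}$ are empty and drop out. The remaining operator is a unitary times $\exp(\alpha\sum1/l)$, so

$$
\|P_iV_\pm P_j\|\le C\,2^{\alpha\max(i,j)}
$$

uniformly in $M$. Choose $\alpha<\eta<1/2$ and set $A=(1+H_0)^\eta$. Then $A^{-1}V_\pm A^{-1}$ is bounded and converges in norm as $M\to\infty$. Thus $V_\pm$ are form perturbations of $H_0$ with relative bound zero. The limiting $H$ is an analytic family with discrete spectrum [15].

*The ground level never crosses another.* Take $\lambda>0$, and use the representation in which $p$ and the oscillator momenta are diagonal. At finite $M$ the $V_\pm$ act as translations and preserve positivity. By the Dyson series, $e^{-tH}-e^{-tH_0}$ preserves positivity, and this survives the limit.

A set of configurations invariant under $e^{-tH}$ is therefore invariant under $e^{-tH_0}$. The latter improves positivity at fixed $p$, so the set is a union of $p$-sectors. Its projector must then commute with $V_++V_-$, which links neighboring sectors, so the set is trivial. By the Perron-Frobenius theorem [15] the ground state is nondegenerate. Its energy $E$ is consequently real-analytic for all $\lambda\ge0$.

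*The perturbation series.* Write $\bar u=\sum u_i$ and $\mu(u)=\prod_{i<j}|2\sinh\frac{u_i-u_j}{2}|^{2\alpha}$. Place $N$ operators $V_+$ at imaginary times $u_i$ and $N$ operators $V_-$ at times $v_j$. Their time-ordered average in the ground state $\Omega$ of $H_0$ is

$$
G(u,v)=\frac{\mu(u)\,\mu(v)\,e^{2\alpha\theta(\bar u-\bar v)}}{\prod_{i,j}\left[2\cosh(u_i-v_j)-2\cos\delta\right]^{\alpha}},\tag{3}
$$

with $\delta=0$. Non-neutral averages vanish.

A value $0<\delta<\pi$ corresponds to placing $V_\pm$ at $x=\pm\delta/2$. This is our regularization for $\alpha\ge1/2$. Below, either $\delta=0$ and $\alpha<1/2$, or $\delta>0$ and $\alpha\le1$.

Let $t_j$ be the gaps between consecutive times, and let $g=\min\{1,\alpha(1-2|\theta|)\}$ be the spectral gap of $H_0$. The connected part of $G$ obeys

$$
|G^c|\le C\,e^{-g\max t_j}\prod_j\left(1+t_j^{-2\eta}\right).\tag{4}
$$

To prove this for $\delta=0$, write $G$ as a product of the bounded operators $A^{-1}V_\pm A^{-1}$ and the operators $Ae^{-t(H_0-\alpha\theta^2)}A$. The latter have norm at most $C(1+t^{-2\eta})$, so every term of $G^c$ is bounded by the product in (4). If the largest gap exceeds 1, replace each propagator that spans it by $|\Omega\rangle\langle\Omega|$. All averages then factorize and the connected part vanishes. The error carries the factor $e^{-g\max t_j}$.

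For $\delta>0$, expression (3) is bounded and factorizes across a gap $t$ up to $O(e^{-gt})$. Hence (4) holds with $\eta=0$.

The numbers $a_N=(N!)^{-2}\int G^c$, with one time held fixed, are therefore finite, and

$$
E=\alpha\theta^2-\sum_{N\ge1}a_N\lambda^{2N}.\tag{5}
$$

For $\delta=0$ this follows by expanding $-t^{-1}\ln\langle\Omega|e^{-tH}|\Omega\rangle$, which tends to $E$ uniformly for small complex $\lambda$. For $\delta>0$ it defines the regularized perturbation series.

We extract $a_N$ by switching off the positive charges slowly. Define the formal series

$$
\Xi(z)=\sum_N\frac{z^N}{(N!)^2}\int G(u,v)\prod_iW(u_i)\,d^Nu\,d^Nv,\qquad W(u)=\frac{e^{-\varepsilon u}}{(1+e^{-u})^{\alpha}},\tag{6}
$$

where $0<\varepsilon<\alpha$. Its logarithm is the same series with $G^c$ in place of $G$. As $\varepsilon\to0$, the quantity $\varepsilon\int\prod_iW(u+y_i)\,du$ tends to $1/N$. By Hölder's inequality it is bounded uniformly in the $y_i$. Dominated convergence gives, coefficient by coefficient,

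$$
\sum_Na_Nz^N=\lim_{\varepsilon\to0}\varepsilon z\,\partial_z\ln\Xi .\tag{7}
$$

## III. Exact Persistent Current at Arbitrary Pinning

The function $W$ was chosen so that all time integrals in (6) can be done. Put $k_{ij}=k_i-k_j$ and

$$
B(u,v)=\prod_{i,j}\Big[2\cosh\tfrac{u_i-v_j}{2}\Big]^{-\alpha},\quad dm_N(u)=\frac{\Gamma(\alpha)^N}{N!}\mu(u)\,d^Nu,\quad \gamma(k)=\Gamma(\tfrac\alpha2+ik)\,\Gamma(\tfrac\alpha2-ik).
$$

The Calogero-Sutherland wave functions [16] are defined by $\Psi_k(u)=e^{iku}$ for $N=1$ and by

$$
\Psi_k(u)=\int dm_{N-1}(y)\,e^{ik_N(\bar u-\bar y)}B(u,y)\,\Psi_{k'}(y),\qquad k'=(k_1,\dots,k_{N-1}).\tag{8}
$$

A common shift of the $u_i$ by $c$ multiplies $\Psi_k$ by $e^{ic\bar k}$. A common shift of the $k_j$ by $c$ multiplies it by $e^{ic\bar u}$.

We use two published facts. The first is the Baxter equation [17], proved for all $\alpha>0$ in Sec. 3 of Ref. [18]. For real $k$ and $|\mathrm{Im}\,q|<\alpha/2$,

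$$
\int dm_N(v)\,e^{iq(\bar u-\bar v)}B(u,v)\,\Psi_k(v)=\Psi_k(u)\prod_j\gamma(q-k_j).\tag{9}
$$

The second is Opdam's Plancherel theorem [19], valid for all $\alpha>0$. For symmetric $f$, with $\hat f(k)=\int\mu f\,\Psi_k\,d^Nv/N!$, it states

$$
\int\mu\,|f|^2\,d^Nv=\int\frac{d^Nk}{(2\pi)^N}\,\frac{|\hat f(k)|^2}{\prod_{i\ne j}\Gamma(ik_{ij})\,\Gamma(\alpha+ik_{ij})}.\tag{10}
$$

The normalization in (10) uses the fact that $\Psi_k$ is the Heckman-Opdam function multiplied by $\prod_{i\ne j}\Gamma(\alpha+ik_{ij})\prod_j\Gamma(\alpha)/\Gamma(j\alpha)$ [16,18]. Both sides of that identity are analytic for $\mathrm{Re}\,\alpha>0$, so it extends from $\alpha>1$ to our range.

*The negative charges.* For $\delta>0$ take

$$
f(v)=e^{\alpha\theta(\bar u-\bar v)}B\big(u-i(\pi-\delta),v\big),
$$

with all $u_i$ shifted equally. Then $\mu(u)\mu(v)|f|^2=G$, which is integrable over $v$ because $|\theta|<1/2$. Continue (9) in the shift, with $q=-i\alpha\theta$. This gives $|\hat f(k)|^2=|\Psi_k(u)|^2\prod_jw(k_j)$, where

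$$
w(k)=\frac{e^{2(\pi-\delta)k}}{\Gamma(\alpha)^2}\,\Big|\Gamma\big(\tfrac\alpha2+\alpha\theta+ik\big)\,\Gamma\big(\tfrac\alpha2-\alpha\theta+ik\big)\Big|^2 .\tag{11}
$$

Equation (10) now performs the $v$-integral in (6). The result extends to $\delta=0$ by monotone convergence on both sides. On the right side, first use the symmetry $k\to-k$ to replace $e^{2(\pi-\delta)\bar k}$ by $\cosh[2(\pi-\delta)\bar k]$.

*The positive charges.* Let $l$ be real, and let the $k_j$ have a common imaginary part of modulus less than $\alpha/2$. We claim that

$$
J_N\equiv\int dm_N(u)\,\Psi_k(u)\Psi_l(u)\,B(u,0)=\prod_{i,j}\gamma(k_i+l_j),\tag{12}
$$

where $0$ denotes a single point. We follow the recursion used for the Ruijsenaars model in Ref. [20]. Insert (8) for $\Psi_k$ and do the $u$-integral by (9), evaluated at the point $(y,0)$:

$$
J_N=\prod_{j\le N}\gamma(k_N+l_j)\int dm_{N-1}(y)\,\Psi_{k'}(y)\,\Psi_l(y,0).
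$$

Next insert (8) for $\Psi_l(y,0)$ and do the $y$-integral by (9). The last integral becomes $\prod_{i<N}\gamma(k_i+l_N)\,J_{N-1}$, which proves (12). The interchanges are allowed because for $\mathrm{Re}\,k=l=0$ all integrands are positive and the result is finite.

Since $\prod_i W(u_i)=e^{(\alpha/2-\varepsilon)\bar u}B(u,0)$, Eq. (12) gives

$$
\int dm_N(u)\,|\Psi_k(u)|^2\prod_iW(u_i)=\prod_{i,j}\Gamma(\alpha-\varepsilon+ik_{ij})\,\Gamma(\varepsilon-ik_{ij}).
$$

Combining the two integrations and using Cauchy's determinant, we obtain

$$
\Xi=\sum_N\frac{(c_\varepsilon z)^N}{N!}\int\prod_jw(k_j)\,dk_j\;\det\left[\frac{1}{2\pi(\varepsilon-ik_{ij})}\right]\prod_{i<j}\big[1+2\pi\varepsilon\,\mathcal K_\varepsilon(k_{ij})\big].\tag{13}
$$

Here $c_\varepsilon=\Gamma(1+\varepsilon)\Gamma(\alpha-\varepsilon)/\Gamma(\alpha)\to1$, and

$$
1+2\pi\varepsilon\,\mathcal K_\varepsilon(k)=\left|\frac{\Gamma(1+\varepsilon+ik)\,\Gamma(\alpha-\varepsilon+ik)}{\Gamma(1+ik)\,\Gamma(\alpha+ik)}\right|^2 .
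$$

As $\varepsilon\to0$, the function $\mathcal K_\varepsilon$ tends to

$$
\mathcal K(k)=\frac1\pi\,\mathrm{Re}\,\big[\psi(1+ik)-\psi(\alpha+ik)\big]=\int\frac{dt}{2\pi}\,e^{ikt}h(t),\qquad h(t)=\frac{e^{-\alpha|t|}-e^{-|t|}}{1-e^{-|t|}},
$$

where $\psi$ is the digamma function. The same integral representation shows that the Fourier transforms converge in $L^1$.

*The limit $\varepsilon\to0$.* We use the Mayer expansion as in Ref. [14]. Expand the determinant into cycles and the last product of (13) into bonds. Then $\ln\Xi$ is the sum of connected graphs.

In the variable $\tau$ conjugate to $k$, the Cauchy kernel is multiplication by $\chi(\tau)=e^{-\varepsilon\tau}1_{\tau>0}$. After Fourier transformation, a cycle of length $\ell$ therefore contributes an integral $\int d\tau\prod_{j=1}^\ell\chi(\tau+\tau_j)$. Multiplied by $\varepsilon$, this is at most $1/\ell$ and tends to $1/\ell$.

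Dominated convergence applies to the remaining integrals. Indeed, $w$ decays exponentially as $k\to-\infty$ and like $k^{2\alpha-2}e^{-2\delta k}$ as $k\to+\infty$. Thus $w\in L^1$ and $w,w'\in L^2$, so the Fourier transform of $w$ is bounded and integrable.

To leading order, each cycle thus becomes $(-1)^{\ell-1}(\varepsilon\ell)^{-1}\int dk/2\pi$ with all its momenta equal. Each bond costs a factor $\varepsilon$, so only trees of cycles survive in (7).

Let $Y(k)$ be the weight of one point together with all subtrees bonded to it. Summing over the cycle through a marked point gives $\sum_\ell(-1)^{\ell-1}Y^\ell/\ell=\ln(1+Y)$. The subtrees attached to a point exponentiate. Setting $z=\lambda^2$, we arrive at

$$
\boxed{\;\ln Y(k)=\ln\big[\lambda^2w(k)\big]+\int_{-\infty}^{\infty}dk'\,\mathcal K(k-k')\,\ln\big[1+Y(k')\big]\;}\tag{14}
$$

$$
\boxed{\;E=\alpha\theta^2-\int_{-\infty}^{\infty}\frac{dk}{2\pi}\,\ln\big[1+Y(k)\big]\;}\tag{15}
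$$

So far these are identities of power series.

*Arbitrary barrier height.* We can write

$$
h(t)=e^{-\alpha|t|/2}\,\frac{\sinh[(1-\alpha)t/2]}{\sinh(t/2)} .
$$

Both factors have nonnegative Fourier transforms. Hence $\mathcal K\ge0$ and $\int\mathcal K\,dk=h(0)=1-\alpha$.

For every real $\lambda$, the map $\zeta\mapsto\mathcal K*\ln(1+\lambda^2we^{\zeta})$ is therefore a contraction on bounded continuous functions, with ratio at most $1-\alpha$. So (14) has a unique solution $Y=\lambda^2we^\zeta$ with $\zeta$ bounded, and iteration converges to it. By the implicit function theorem, the right side of (15) is real-analytic in $\lambda$.

For $\alpha<1/2$ and $\delta=0$, the left side is also real-analytic by Sec. II, and the two Taylor series agree. Therefore (15) holds for all $\lambda$.

*The current.* Put $\rho=Y/(1+Y)$, and let $r$ be the bounded solution of $r=1+\mathcal K*(\rho r)$. It satisfies $1\le r\le1/\alpha$. Differentiating (14) and using the symmetry of $\mathcal K$ gives

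$$
\partial_\theta\int\ln(1+Y)\,dk=\int\rho r\,\partial_\theta\ln w\,dk .
$$

From (11) we have

$$
\partial_\theta\ln w=\alpha\int dt\,e^{ikt}\,[1-h(t)]\,\frac{\sinh\alpha\theta t}{\sinh(\alpha t/2)}=\sigma-\mathcal K*\sigma,\qquad \sigma(k)=\frac{2\pi\sin2\pi\theta}{\cosh(2\pi k/\alpha)+\cos2\pi\theta}.
$$

It follows that $\int\rho r\,\partial_\theta\ln w=\int\sigma\,[1-r/(1+Y)]$. Since $\int\sigma=4\pi\alpha\theta$, the first term cancels the current of the perfect ring. What remains is

$$
\boxed{\;I=-\frac{es}{L}\,\sin2\pi\theta\int_{-\infty}^{\infty}\frac{r(k)\,dk}{[1+Y(k)]\,[\cosh(2\pi k/\alpha)+\cos2\pi\theta]}\;}\tag{16}
$$

For $\alpha<1/2$ this is the exact ground-state current, with $\delta=0$ in (11).

For $1/2\le\alpha\le1$, Eq. (16) holds order by order when $\delta>0$. Each Taylor coefficient of $r/(1+Y)$ is built from $w$ by products and convolutions with $\mathcal K$, and $w$ converges boundedly as $\delta\to0$. The regulator can therefore be removed from the current in every order. The limiting series is the Taylor series of (16) at $\delta=0$.

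Two solvable limits provide checks. At $\alpha=1$ we have $\mathcal K=0$, $r=1$ and $w=2\pi^2e^{2\pi k}/(\cosh2\pi k+\cos2\pi\theta)$. Equation (16) becomes

$$
I=-\frac{I_0}{\pi}\,\frac{t\sin2\pi\theta\,\arccos(t\cos2\pi\theta)}{\sqrt{1-t^2\cos^22\pi\theta}},\qquad t=(1+4\pi^2\lambda^2)^{-1/2}.
$$

This is the free-electron result [6] with transmission amplitude $t$.

In the opposite limit, let $\alpha\to0$ at fixed $q=\lambda/\alpha$ and $\theta=0$. After rescaling $k\to\alpha k$, the kernel becomes $1/[\pi(1+k^2)]$ and $\lambda^2w$ becomes $q^2(k^2+\frac14)^{-2}$. This is the Nekrasov-Shatashvili equation for the Mathieu problem [13]. One iteration gives $E/\alpha=-2q^2+\frac72q^4+\dots$, the known lowest eigenvalue of $p^2-2q\cos\varphi_0$.

## IV. Macroscopic Quantum Tunneling at Finite Temperature

We now consider the stiff crystal. Let $\alpha\to0$ and $M\to\infty$, in any order, at fixed $\beta$ and fixed $\nu=4\pi\alpha\lambda>0$. When $\alpha\ln(L/a)\ll1$, $\nu$ is the pinning parameter $\alpha V_p/T_s$ of Ref. [4].

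Let $y\in[0,\pi]$ be the distance from the point opposite the barrier. The Euclidean action of an even field is $\hbar\mathcal S/\alpha$, where

$$
\mathcal S=\frac1{2\pi}\int_0^\beta d\tau\left\{\frac12\int_0^\pi dy\,(\nabla\varphi)^2+\nu\,[1-\cos\varphi(\pi,\tau)]\right\}.\tag{17}
$$

Let $\mathcal A_n$ be its minimum over fields with $\varphi(y,\tau+\beta)=\varphi(y,\tau)+2\pi n$, and write $\mathcal A=\mathcal A_1$. We shall prove that

$$
I=-I_1\,[1+o(1)]\sin2\pi\theta,\qquad \alpha\ln(I_1/I_0)\to-\mathcal A,\tag{18}
$$

and calculate $\mathcal A$.

*The instanton.* The action is coercive apart from the compact constant mode, so a minimizer exists. It is smooth by elliptic regularity and satisfies

$$
\nabla^2\varphi=0,\qquad \partial_y\varphi\big|_{y=0}=0,\qquad(\partial_y\varphi+\nu\sin\varphi)\big|_{y=\pi}=0.\tag{19}
$$

From here on $k$ is an elliptic modulus, $k'=\sqrt{1-k^2}$, and $K,K'$ are the complete elliptic integrals. Set $\kappa=2K/\beta$, $b=K'/\kappa$ and $\omega_j=2\pi j/\beta$. For $b>\pi$, consider

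$$
\varphi_*=\pi+2\,\mathrm{Re}\,\mathrm{am}\big(\kappa(\tau+iy),k\big)=\pi+\frac{2\pi\tau}{\beta}+\sum_{j\ge1}\frac{2\cosh\omega_jy}{j\cosh\omega_jb}\,\sin\omega_j\tau .\tag{20}
$$

This function is harmonic, is even in $y$, and has winding number one. Jacobi's addition formula [21] gives

$$
\tan\frac{\varphi_*-\pi}{2}=D(y)\,\mathrm{sc}(\kappa\tau,k),\qquad D(y)=\mathrm{dc}(\kappa y,k').
$$

Hence $\partial_y\varphi_*=-(D'/D)\sin\varphi_*$, and the barrier condition holds provided that

$$
\nu=\frac{\kappa k^2\,\mathrm{sn}(\pi\kappa,k')}{\mathrm{cn}(\pi\kappa,k')\,\mathrm{dn}(\pi\kappa,k')}.\tag{21}
$$

The right side tends to zero as $k\to0$ and to infinity as $b\downarrow\pi$. So (21) has a root for every $\nu$ and $\beta$.

Uniqueness follows by the sliding method [22]. Let $\varphi$ be any solution of (19) with $n=1$. The difference $\varphi(y,\tau)-\varphi_*(y,\tau+t)$ is harmonic and periodic. It is positive for large negative $t$ and negative for large positive $t$.

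Increase $t$ until the difference first touches zero. If the zero lies on the boundary, (19) makes the normal derivative vanish there. The maximum principle and Hopf's lemma then force the difference to vanish identically. Thus $\varphi_*$ is the minimizer, up to time translation.

Substitution into (17) yields

$$
\boxed{\;\mathcal A=\frac{\pi^2}{\beta}+\sum_{j\ge1}\frac{\sinh2\pi\omega_j}{2j\cosh^2b\omega_j}+\frac\nu\pi\int_{-\beta/2}^{\beta/2}\frac{d\tau}{1+D(\pi)^2\,\mathrm{sc}^2(\kappa\tau,k)}\;}\tag{22}
$$

The same argument gives $\mathcal A_n(\beta)=n\,\mathcal A(\beta/n)$ for $n\ge1$.

*The action increases with temperature.* At $\tau=\beta/2$ the field (20) equals $2\pi$ for all $y$, so the whole ring passes through an undeformed potential minimum. Insert a waiting interval at that moment. This gives a path of longer period and equal action. The new path is not harmonic, so it is not a minimizer. Therefore

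$$
\mathcal A(T_2)>\mathcal A(T_1)\qquad\text{for all }T_2>T_1>0\text{ and all }\nu>0.\tag{23}
$$

In particular, $\mathcal A_n\ge n\mathcal A>0$.

*Fluctuations do not change the exponent.* Write $Z=\sum_nZ_ne^{2\pi in\theta}$. In sector $n$ the field at the barrier is $c+2\pi n\tau/\beta+\xi(\tau)$, with $c$ uniform on the circle. The Fourier components $\xi_j$, $j\ne0$, are Gaussian, with

$$
\langle|\xi_j|^2\rangle=\frac{2\alpha}{\beta}\sum_{|l|\le M}\frac1{\omega_j^2+l^2}\;\uparrow\;\frac{2\pi\alpha}{\beta}\,\frac{\coth\pi\omega_j}{\omega_j}\qquad(M\to\infty).
$$

The limit is the covariance given by the elastic part of (17). Also $\frac12\langle\xi^2\rangle=\alpha\sum_{l\le M}1/l+O(\alpha)$, uniformly in $M$. Up to a factor independent of $n$, we therefore have

$$
Z_n=e^{-\pi^2n^2/\alpha\beta}\langle e^X\rangle,\qquad X=\frac{\nu[1+O(\alpha)]}{2\pi\alpha}\,e^{\langle\xi^2\rangle/2}\int_0^\beta\cos\varphi\,d\tau .
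$$

We control the high frequencies by a martingale bound of the kind used in Ref. [23]. Let $X_J$ be the average of $X$ over the modes $|j|>J$. It has the same form as $X$, with $\xi$ truncated.

As a function of the modes $J<|j|\le2J$, the quantity $X_{2J}$ has Lipschitz constant at most $CJ^\alpha/\alpha$ in $\ell^2$. These modes have variance at most $C\alpha/J$. Gaussian concentration then bounds the conditional average of $e^{X_{2J}-X_J}$ by $\exp(CJ^{2\alpha-1}/\alpha)$. Multiplying over dyadic blocks, and using Jensen's inequality for the lower bound, we get for $\alpha\le1/4$

$$
\langle e^{X_J}\rangle\le\langle e^X\rangle\le e^{CJ^{-1/2}/\alpha}\,\langle e^{X_J}\rangle ,
$$

uniformly in $n$ and $M$.

Apply Laplace's method to the finite-dimensional integral $\langle e^{X_J}\rangle$, and then let $J\to\infty$. Since $\mathcal A_0=0$, this gives $\alpha\ln(Z_n/Z_0)\to-\mathcal A_n$. The case $J=1$ gives the uniform bound $Z_n/Z_0\le e^{(C-\pi^2n^2/\beta)/\alpha}$.

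Together with $\mathcal A_n\ge n\mathcal A$, these estimates imply $Z_1=o(Z_0)$ and $\sum_{n\ge2}n^2Z_n=o(Z_1)$. This proves (18), with $I_1=(4\pi es/\beta L)\,Z_1/Z_0$.

## V. Temperature Dependence of the Current in a Strongly Pinned Crystal

By (18) and (23), the ratio $I(T_2)/I(T_1)$ is exponentially small in $1/\alpha$ for any two fixed temperatures $T_2>T_1>0$. This excludes the predicted peak at every pinning strength. The strong-pinning limit shows where the earlier calculation fails.

As $\nu\to\infty$, the distance $d=b-\pi$ tends to zero. The function $D$ has a simple pole at $y=b$, so $\nu d\to1$ and $D(\pi)\sim1/\kappa d$. The last term of (22) therefore tends to 1, and

$$
\mathcal A=1+\frac{\pi^2}{\beta}+\sum_{j\ge1}\frac{e^{-2\omega_j/\nu}}{j}\tanh\pi\omega_j+o(1).\tag{24}
$$

With $Q=e^{-4\pi^2/\beta}$, the sum equals

$$
\ln\frac{\nu\beta}{4\pi}+2\ln\prod_{j\ge1}\frac{1-Q^{2j-1}}{1-Q^{2j}}+o(1).
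$$

By Gauss's identity the product is $2Q^{1/8}/\vartheta_2(Q^{1/2})$, where theta constants are written as functions of the nome. A modular transformation gives

$$
\mathcal A=1+\ln2\nu-f(T/T_s)+o(1),\qquad f(x)=2\ln\vartheta_4(e^{-\pi/x})=2\sum_{j\ge1}\ln\tanh\frac{\pi j}{2x}.\tag{25}
$$

Thus $C_3=1+\ln2$, and the thermal factor $e^{f/\alpha}$ decreases monotonically from 1.

Reference [4] has instead $f(x)=\frac\pi2x-\ln(\sinh\pi x/\pi x)$. Its trajectory is the periodic version of the Larkin-Lee instanton [24] for an infinite wire, cut off at a distance $L/2$ from the barrier. On a ring this path has a cusp opposite the barrier and violates the second condition in (19).

Using that path amounts to replacing $\tanh\pi\omega_j$ in (24) by $1-e^{-2\pi\omega_j}$. The replacement reproduces the published $f$ exactly, with $\ln\pi\nu$ in place of $\ln2\nu$. It overestimates the action by

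$$
\sum_{j\ge1}\frac1j\,e^{-2\pi\omega_j}\tanh\pi\omega_j .
$$

This excess is $\ln(\pi/2)$ at $T=0$ and vanishes for $T\gg T_s$. Its disappearance on heating produced the apparent rise of the current.

## VI. Crossover to the Weak Pinning Regime

As $T\to0$ at fixed $\nu$, we have $k\to1$, $\mathrm{sc}\to\sinh$ and $D(\pi)\to1/\cos\pi\kappa$. By stationarity, $\partial_\nu\mathcal A$ is the last term of (22) divided by $\nu$, and it tends to $2\cot\pi\kappa$. Integrating from $\nu=0$ gives

$$
\mathcal A(T\to0)=2\kappa+\frac1\pi\int_0^{2\pi\kappa}\frac{x\,dx}{\sin x},\qquad \kappa\tan\pi\kappa=\nu,\quad 0<\kappa<\tfrac12 .\tag{26}
$$

For large $\nu$ this returns $1+\ln2\nu$. For small $\nu$ it gives the exponent $\mathcal A/\alpha=4\sqrt{V_p/\pi T_0}$, where $T_0=\alpha T_s$. The trial value in Ref. [4] was the larger quantity $\sqrt{2\pi V_p/T_0}$.

At weak pinning, Ref. [4] treats the crystal as rigid and predicts a shallow maximum. Such a maximum would not show in the exponent, so we examine it separately.

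The rigid crystal is the case $M=0$, with Hamiltonian $\alpha(p+\theta)^2-2\lambda\cos\varphi_0$. For $0<|\theta|<1/2$, its levels $E_0<E_1<\dots$ are the simple zeros of

$$
R(E)=\Delta(E)-2\cos2\pi\theta .
$$

Here $\Delta$ is Hill's discriminant, an entire function of order $1/2$ that behaves as $2\cos(2\pi\sqrt{E/\alpha})$ at large $|E|$ [25].

Since $\partial_\theta E_j=-4\pi\sin(2\pi\theta)/R'(E_j)$, the sum $\sum_j\partial_\theta E_j\,e^{-\beta(E_j-E_0)}$ is a sum of residues. It is the inverse Laplace transform in $z$ of

$$
\frac{4\pi\sin2\pi\theta}{R(E_0-z)}=\frac{\partial_\theta E_0}{z}\prod_{j\ge1}\frac{E_j-E_0}{E_j-E_0+z},
$$

where we used Hadamard's factorization. Each factor in the product is the Laplace transform of an exponential distribution.

Let $\tau_j$ be independent exponential random variables with rates $E_j-E_0$. Dividing by the partition function, we find

$$
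\frac{I(T)}{I(0)}=\frac{\mathrm{Prob}\big(\sum_{j\ge1}\tau_j\le\beta\big)}{\sum_{j\ge0}e^{-\beta(E_j-E_0)}} .\tag{27}
$$

On heating, the numerator cannot increase and the denominator strictly increases. The magnitude of the current of a rigid crystal therefore decreases strictly with temperature, for every barrier height and every flux at which the current is nonzero.
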